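# Sharp Sensitivity Bounds for Recursive Linear Models with Correlated Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path analysis, mediation analysis with ordered mediators and recursively identified vector autoregressions all assume that the errors of different structural equations are uncorrelated. We ask what can be learned when each error correlation is only known to be bounded in absolute value. Exact answers are available for small systems, whereas larger ones are explored by numerical search without a guarantee of finding the worst case. We determine the partially identified region of every direct and every total effect in closed form, for any number of variables and arbitrary bounds. This includes a characterization of the unbounded regions. Up to changes of sign, one correlation matrix attains all finite bounds simultaneously, which also yields sharp bounds for effects along individual paths. Three natural extensions are NP-hard: bounding the overall indirect effect, using the known signs of some error correlations, and using the known absence of some direct effects.

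## 1 Introduction

Many empirical studies describe their variables by a recursive system of linear equations. The variables are put in a causal order, each is regressed on its predecessors, and products and sums of the coefficients are reported as causal effects (Wright, 1934; Sims, 1980). This interpretation requires the errors of all equations to be uncorrelated. With $p$ variables, that amounts to $p(p-1)/2$ assumptions which the covariance matrix cannot check. It is therefore natural to ask how far an effect can move if all of them fail slightly at the same time.

For small systems, much is known. Cinelli and Hazlett (2020) bound the bias of one regression coefficient, and Freidling and Zhao (2023) optimize it numerically over constraints on partial correlations in a model with an instrument. Imai, Keele and Yamamoto (2010) express a mediation effect in terms of one error correlation. Zhang and Ding (2022) allow a confounder to act on treatment, mediators and outcome.

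For general linear models, Cinelli et al. (2019) search for formulas that identify an effect once the sensitivity parameters are fixed. To explore a range of values, researchers use phantom variables (Harring, McNeish and Hancock, 2017), evaluate many admissible correlation matrices (Tofighi, 2021) or run ant colony optimization (Leite et al., 2022). A search of this kind can show that a conclusion is fragile, but it cannot certify that it is robust. To our knowledge, it has remained open whether sharp bounds can be computed efficiently in systems of arbitrary size.

We answer this question for bounds on the error correlations.

1. **Direct and total effects.** Their partially identified regions have a closed form for every $p$ and all bounds (Theorem 3.2). The result extends to vector-valued variables (Proposition 3.4).
2. **Effects along paths.** For a product of direct and total effects along a chain of mediators, multiplying the separate bounded regions is sharp, although the factors share their sensitivity parameters (Theorem 3.3).
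3. **Limits of tractability.** Bounding the difference between the total and the direct effect is NP-hard. So is bounding a single coefficient under additional sign or exclusion restrictions (Theorem 4.1).

The proofs have precedents in matrix analysis. Comparing a matrix with one whose off-diagonal entries are non-positive goes back to Ostrowski (1937), and Alefeld and Mayer (1993) use this device for interval Cholesky factorizations. Reductions from maximum cut are used for interval matrices by Poljak and Rohn (1993).

Section 2 expresses the effects in terms of the error correlations. Section 3 states the sharp bounds and Section 4 the hardness results. Section 5 gives examples and Section 6 concludes. All proofs are in the appendices.

## 2 Parameterization in terms of Error Correlations

### 2.1 Effects and Sensitivity Model

Let $X=(X_1,\dots,X_p)^T$ be centred with positive definite covariance matrix $\Sigma$. We consider the model
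$$X=BX+\varepsilon,\qquad B\text{ strictly lower triangular.}$$
For $i<j$, the *direct effect* of $X_i$ on $X_j$ is $\beta_{ji}=B_{ji}$, the *total effect* is $\tau_{ji}=((I-B)^{-1})_{ji}$, and the *indirect effect* is $\tau_{ji}-\beta_{ji}$. We write $[j]=\{1,\dots,j\}$ and $X_{<j}=X_{[j-1]}$. The principal submatrix of $A$ on an index set $S$ is $A_S$.

Every $B$ is compatible with the distribution of $X$, as we can define $\varepsilon=(I-B)X$. Let $R$ be the correlation matrix of $\varepsilon$. The practitioner specifies a symmetric matrix $P=(\rho_{ij})$ with entries in $[0,1]$ and zero diagonal, and assumes that $R$ lies in
$$\Psi(P)=\{R\text{ a positive definite correlation matrix}: |R_{ij}|\le\rho_{ij}\text{ for all }i\ne j\}.\tag{1}$$
Thus $\rho_{ij}=0$ declares a pair unconfounded, and $\rho_{ij}=1$ leaves it unrestricted. The *partially identified region* (PIR) of an effect is the set of its values over all $B$ with $R\in\Psi(P)$.

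### 2.2 Parameterization of the Effects

The following quantities are determined by $\Sigma$:

- $\sigma_j^2$ is the residual variance in the regression of $X_j$ on $X_{<j}$;
- $\beta^\circ_{ji}$ is the coefficient of $X_i$ in that regression, with the convention $\beta^\circ_{ii}=-1$;
- $\tau^\circ_{ji}$ is the coefficient of $X_i$ in the regression of $X_j$ on $X_{[i]}$, so that $\tau^\circ_{jj}=1$.

Next, let $R=CC^T$ be the Cholesky factorization, and define
$$N=N(R)=\operatorname{diag}(C)^{-1}C,\qquad T=T(R)=N^{-1}.$$
For $l<j$, let $r_{jl}$ be the partial correlation of $\varepsilon_j$ and $\varepsilon_l$ given $\varepsilon_{<l}$.

**Proposition 2.1.** *The map $B\mapsto R$ is a bijection onto the positive definite correlation matrices. For $i<j$,*
$$\beta_{ji}=\beta^\circ_{ji}+\sum_{k=i}^{j-1}\frac{\sigma_j}{\sigma_k}\beta^\circ_{ki}\,N_{jk},\qquad
\tau_{ji}=\tau^\circ_{ji}+\sum_{k=i+1}^{j}\frac{\sigma_k}{\sigma_i}\tau^\circ_{jk}\,T_{ki},\tag{2}$$
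*where*
$$N_{ji}=\frac{r_{ji}}{\prod_{l=i}^{j-1}\sqrt{1-r_{jl}^2}},\qquad
T_{ji}=\sum_{m\ge1}\ \sum_{i=k_0<\dots<k_m=j}\ \prod_{l=1}^m(-N_{k_lk_{l-1}}).\tag{3}$$

The link between Cholesky factors and partial correlations is standard; see Lewandowski, Kurowicka and Joe (2009). As $\Psi(P)$ is convex and the effects are continuous in $R$, every PIR is an interval.

## 3 Sharp Bounds

### 3.1 The Least Favourable Correlation Matrix

The *confounding graph* has vertex set $[p]$ and an edge between $i$ and $j$ whenever $\rho_{ij}>0$. Let $K_j$ be the connected component of $j$ in the subgraph induced on $[j]$.

**Definition 3.1.** The index $j$ is *regular* if $(I-P)_{K_j}$ is positive definite. Let $P^\dagger$ be obtained from $P$ by setting the rows and columns of all non-regular indices to zero, and let $R^\dagger=I-P^\dagger$. For $i<j$ with $j$ regular, set
$$n_{ji}=-N_{ji}(R^\dagger),\qquad t_{ji}=T_{ji}(R^\dagger).$$
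For $i<j$ with $j$ not regular, set
$$n_{ji}=\begin{cases}\infty&\text{if $j$ has a neighbour in }K_i,\\0&\text{otherwise,}\end{cases}\qquad
t_{ji}=\begin{cases}\infty&\text{if }i\in K_j,\\0&\text{otherwise.}\end{cases}$$

These numbers depend on the bounds but not on the data.

**Proposition 3.1.** *The matrix $R^\dagger$ belongs to $\Psi(P)$. For all $i<j$,*
$$\sup_{R\in\Psi(P)}|N_{ji}(R)|=n_{ji},\qquad \sup_{R\in\Psi(P)}|T_{ji}(R)|=t_{ji}.$$
*All of the finite suprema are attained at $R^\dagger$.*

### 3.2 Direct and Total Effects

We write $[c\pm h]$ for $[c-h,c+h]$, with the conventions $[c\pm\infty]=\mathbb R$ and $0\cdot\infty=0$.

**Theorem 3.2.** *For every $\Sigma$, every $P$ and all $i<j$,*
$$\operatorname{PIR}(\beta_{ji})=\Big[\beta^\circ_{ji}\pm\sum_{k=i}^{j-1}\frac{\sigma_j}{\sigma_k}|\beta^\circ_{ki}|\,n_{jk}\Big],\qquad
\operatorname{PIR}(\tau_{ji})=\Big[\tau^\circ_{ji}\pm\sum_{k=i+1}^{j}\frac{\sigma_k}{\sigma_i}|\tau^\circ_{jk}|\,t_{ki}\Big].$$

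Evaluating these formulas requires $p$ tests of positive definiteness and the Cholesky factors of $\Sigma$ and $R^\dagger$. For rational input, the square of each finite summand is a rational number obtained by Gaussian elimination. The endpoints can thus be computed to $\ell$ binary digits in time polynomial in $\ell$ and the input size.

**Remark 3.1.** The same proof covers the total effect $\sum_{j\ge i}a_j\tau_{ji}$ of $X_i$ on a known linear combination $a^TX$. Its half-width is
$$\sum_{k>i}\frac{\sigma_k}{\sigma_i}\Big|\sum_{j\ge k}a_j\tau^\circ_{jk}\Big|\,t_{ki}.$$
If $X$ is the innovation of a vector autoregression, the response at any horizon to a unit structural shock has this form.

### 3.3 Effects along Paths

With several ordered mediators, interest often lies in the part of an effect that takes a specified route (Daniel et al., 2015). Fix $i_0<i_1<\dots<i_m$, and let $\phi_l$ be either the direct or the total effect of $X_{i_{l-1}}$ on $X_{i_l}$. We call $\phi_1\cdots\phi_m$ a *chain effect*.

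The effect along a single directed path is a chain effect. So are $\tau_{jk}\tau_{ki}$, $\tau_{jk}\beta_{ki}$ and $\beta_{jk}\tau_{ki}$. These collect the paths from $X_i$ to $X_j$ on which $X_k$ is a mediator, the first mediator and the last mediator, respectively.

**Theorem 3.3.** *If $\operatorname{PIR}(\phi_l)$ is bounded for each $l$, then*
$$\operatorname{PIR}(\phi_1\cdots\phi_m)=\{x_1\cdots x_m: x_l\in\operatorname{PIR}(\phi_l)\text{ for all }l\}.$$

### 3.4 Vector-valued Variables

A causal order may be available only between groups of variables. Suppose that each $X_j$ is a vector and that $B$ is block strictly lower triangular. Assume that the largest canonical correlation between $\varepsilon_i$ and $\varepsilon_j$ is at most $\rho_{ij}$. The effects $\beta_{ji}$ and $\tau_{ji}$ are now matrices. Let $\Sigma=LL^T$ be the Cholesky factorization, partitioned into blocks.

**Proposition 3.4.** *For vectors $a$ and $v$ of suitable dimensions,*
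$$\operatorname{PIR}(a^T\beta_{ji}v)=\Big[a^T\beta^\circ_{ji}v\pm\|L_{jj}^Ta\|\sum_{k=i}^{j-1}n_{jk}\,\|(L^{-1})_{ki}v\|\Big],$$
$$\operatorname{PIR}(a^T\tau_{ji}v)=\Big[a^T\tau^\circ_{ji}v\pm\|L_{ii}^{-1}v\|\sum_{k=i+1}^{j}t_{ki}\,\|L_{jk}^Ta\|\Big],$$
*with the same $n_{jk}$ and $t_{ki}$ as in Definition 3.1.*

## 4 Computational Hardness

We return to scalar variables. The results above rest on the freedom to change the signs of the errors so that all sources of bias point in the same direction. This freedom is lost when signs or missing edges are prescribed. It is insufficient for the indirect effect, whose two components may call for different signs.

**Theorem 4.1.** *Given rational $\Sigma$ and $P$, it is NP-hard to decide whether zero lies in the PIR of*

*(a) the indirect effect $\tau_{p1}-\beta_{p1}$ under the sensitivity model (1);*

*(b) the effect $\beta_{p,p-1}=\tau_{p,p-1}$ under (1), when specified error correlations are also required to be non-negative or non-positive;*

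*(c) the same effect under (1), when specified entries of $B$ are also required to be zero.*

*This remains true if all row sums of $P$ are at most $4/5$ and the PIR is a non-empty compact interval whose upper end is at least an inverse polynomial in $p$ away from zero.*

By the last clause, the upper end cannot be approximated to inverse polynomial accuracy in polynomial time unless $\mathrm P=\mathrm{NP}$. Theorem 3.2 still provides valid outer bounds in all three cases.

The instances in part (c) consist of a treatment, an outcome and correlated covariates that do not cause each other. The errors of treatment and outcome are uncorrelated, so the only bias is M-bias (Ding and Miratrix, 2015). If the covariates are instead treated as one group with bounded multiple correlations, Proposition 3.4 applies.

## 5 Examples

### 5.1 Three Variables

Let $p=3$ and suppose that $I-P$ is positive definite. Write $f(x)=x/\sqrt{1-x^2}$ and
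$$\bar r=\frac{\rho_{23}+\rho_{12}\rho_{13}}{\sqrt{(1-\rho_{12}^2)(1-\rho_{13}^2)}}.$$
Then
$$n_{21}=t_{21}=f(\rho_{12}),\quad n_{32}=t_{32}=f(\bar r),\quad n_{31}=\frac{f(\rho_{13})}{\sqrt{1-\bar r^2}},\quad t_{31}=n_{31}+n_{32}n_{21}.$$
With one mediator, the indirect effect is a chain effect. Its PIR is the product of the intervals
$$[\beta^\circ_{21}\pm f(\rho_{12})\sigma_2/\sigma_1]\quad\text{and}\quad[\beta^\circ_{32}\pm f(\bar r)\sigma_3/\sigma_2].$$
For $\rho_{12}=\rho_{13}=0$, this is the range of the formula of Imai, Keele and Yamamoto (2010).

Now take $\rho_{23}=0$ and $\rho_{12}=\rho_{13}=\rho$. Varying one correlation at a time does not change $\beta_{32}$ at all. Yet the sharp half-width is $(\sigma_3/\sigma_2)\rho^2/\sqrt{1-2\rho^2}$, and the PIR is the real line once $\rho\ge1/\sqrt2$.

### 5.2 A Common Bound

Let $\rho_{ij}=\rho>0$ for all pairs, and put $a_l=1-(l-1)\rho$. The index $j$ is regular exactly when $a_j>0$. In that case, recursion (4) below gives $r_{jl}=-\rho/a_l$ at $R^\dagger$, and
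$$n_{ji}=\rho\sqrt{\frac{a_{j-1}}{a_{i-1}a_ia_j}},\qquad t_{ji}=\rho\sqrt{\frac{a_i}{a_{i-1}a_{j-1}a_j}}.$$
The direct and total effects on $X_j$ therefore have bounded regions if and only if $\rho<1/(j-1)$. For instance, allowing all error correlations to be as large as $0.1$ removes all information about the effects on the eleventh variable, whatever the data are.

## 6 Discussion

When error correlations are bounded only in absolute value, no search over correlation matrices is needed for direct, total or bounded chain effects. The worst case is known before the data are seen, apart from signs that can be read off the regression coefficients. Theorem 4.1 shows that an equally general efficient method for the overall indirect effect, or for models with sign or exclusion restrictions, would imply $\mathrm P=\mathrm{NP}$.

Our results concern the population covariance matrix and take the causal order as given. We have not treated sampling uncertainty or chain effects with an unbounded factor. The hardness results also leave open whether the width of the PIR can be approximated within a constant factor in the three hard cases.

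## A Comparison of Partial Correlations

Write $R_{ab\cdot S}$ for the partial correlation of variables $a$ and $b$ given the variables in $S$, computed from $R$. We use the classical recursion
$$R_{ab\cdot S\cup\{k\}}=\frac{R_{ab\cdot S}-R_{ak\cdot S}R_{bk\cdot S}}{\sqrt{1-R_{ak\cdot S}^2}\sqrt{1-R_{bk\cdot S}^2}}.\tag{4}$$
We also use that adding $k$ to the regressors $S$ multiplies the residual variance of variable $a$ by $1-R_{ak\cdot S}^2$. Both rules hold for every positive definite covariance matrix; proofs are given in Freidling and Zhao (2023, Appendices A and B).

For random vectors $\varepsilon_k$, $k\in K$, with a positive definite joint covariance matrix, let $c(a,b\mid S)$ be the largest canonical correlation between the residuals of $\varepsilon_a$ and $\varepsilon_b$ on $\varepsilon_S$. For scalars, this is the absolute partial correlation. The one-step estimate in the next proof is familiar from the study of angles between subspaces; see Kassabov (2011).

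**Lemma A.1.** *Suppose that $R^*=(I-P)_K$ is positive definite and that $c(a,b\mid\emptyset)\le\rho_{ab}$ for all distinct $a,b\in K$. Then $c(a,b\mid S)\le-R^*_{ab\cdot S}$ for all distinct $a,b\in K$ and all $S\subseteq K\setminus\{a,b\}$.*

*Proof.* We use induction on $|S|$. The case $S=\emptyset$ is the assumption. Suppose that the claim holds for $S$, and let $a,b,k\in K\setminus S$ be distinct. Put
$$x=-R^*_{ab\cdot S},\qquad y=-R^*_{ak\cdot S},\qquad z=-R^*_{bk\cdot S}.$$
These numbers are non-negative by the induction hypothesis and less than one by positive definiteness.

Partial out $\varepsilon_S$ from all variables. Let $u$ and $v$ be linear combinations of the residuals of $\varepsilon_a$ and $\varepsilon_b$, each with unit variance. Let $\Pi$ be the orthogonal projection onto the span of the residual of $\varepsilon_k$. Then $\|\Pi u\|\le y$ and $\|\Pi v\|\le z$, so
$$|\operatorname{corr}(u-\Pi u,v-\Pi v)|=\frac{|\langle u,v\rangle-\langle\Pi u,\Pi v\rangle|}{\sqrt{1-\|\Pi u\|^2}\sqrt{1-\|\Pi v\|^2}}\le\frac{x+yz}{\sqrt{1-y^2}\sqrt{1-z^2}}.$$
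By (4), the right-hand side equals $-R^*_{ab\cdot S\cup\{k\}}$. ∎

## B Proofs of the Sharp Bounds

### B.1 Proof of Proposition 2.1

Let $\Sigma=LL^T$ and $\Delta=\operatorname{diag}(L)=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$. Let $D_\varepsilon$ be the diagonal matrix of error standard deviations. The matrix $(I-B)L$ is lower triangular with positive diagonal $\Delta$. It is therefore the Cholesky factor of $\operatorname{var}(\varepsilon)=D_\varepsilon RD_\varepsilon$, which is $D_\varepsilon C$. Comparing diagonals gives $D_\varepsilon=\Delta\operatorname{diag}(C)^{-1}$, and hence
$$I-B=\Delta NL^{-1},\qquad (I-B)^{-1}=LT\Delta^{-1}.\tag{5}$$
Conversely, for any $R$, (5) defines a strictly lower triangular $B$. Its error covariance matrix is $\Delta NN^T\Delta$, which has correlation matrix $R$. This proves the bijection.

The components of $L^{-1}X$ are the standardized residuals of the successive regressions. Therefore $(L^{-1})_{ki}=-\beta^\circ_{ki}/\sigma_k$ and $L_{jk}=\sigma_k\tau^\circ_{jk}$. Inserting these into (5) gives (2).

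Standardize the errors, and let $v$ be the residual standard deviation of $\varepsilon_j$ on $\varepsilon_{<i}$. Then $C_{ji}=r_{ji}v$ and $C_{jj}=v\prod_{l=i}^{j-1}(1-r_{jl}^2)^{1/2}$. This proves the first formula in (3). The second is the finite series $N^{-1}=\sum_m(I-N)^m$. ∎

### B.2 Proof of Proposition 3.1

We repeatedly use that $k\in K_j$ implies $K_k\subseteq K_j$.

*Step 1: vanishing entries.* Let $R\in\Psi(P)$. The errors in $K_j$ are uncorrelated with those in $[j]\setminus K_j$. Hence $r_{jl}=0$ for $l\notin K_j$, whereas for $l\in K_j$ the conditioning set of $r_{jl}$ may be replaced by $K_j\cap[l-1]$.

By (3), $N_{ji}=0$ for $i\notin K_j$. Every non-zero term in the sum for $T_{ji}$ thus has all of its indices in $K_j$. In particular, $T_{ji}=0$ for $i\notin K_j$.

The residual of $\varepsilon_i$ on $\varepsilon_{<i}$ is a linear combination of $\varepsilon_{K_i}$. If $j$ has no neighbour in $K_i$, this residual is uncorrelated with $\varepsilon_j$, so $r_{ji}=N_{ji}=0$. This accounts for all the zeros that Definition 3.1 assigns to a non-regular $j$.

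*Step 2: $R^\dagger$ is admissible.* If $j$ is regular, then so is every $k\in K_j$, because $(I-P)_{K_k}$ is a principal submatrix of $(I-P)_{K_j}$. Hence $R^\dagger_{K_j}=(I-P)_{K_j}$.

Consider a component of the subgraph induced on the regular indices, and let $j$ be its largest element. The component is connected within $[j]$, so it is contained in $K_j$. Thus $R^\dagger$ is block diagonal with positive definite blocks, and $R^\dagger\in\Psi(P)$.

*Step 3: regular $j$.* Step 1 and Lemma A.1 with $K=K_j$ give $|r_{jl}(R)|\le-r_{jl}(R^\dagger)$ for all $l<j$. The first formula in (3) is increasing in absolute value in each $|r_{jl}|$. Therefore $|N_{ji}(R)|\le-N_{ji}(R^\dagger)$.

The same bound holds in every row $k\in K_j$, since these rows are regular. The second formula in (3) then gives $|T_{ji}(R)|\le T_{ji}(R^\dagger)$.

*Step 4: non-regular $j$.* Let $P'$ agree with $P$ on $K_j\times K_j$ and vanish elsewhere. Its largest eigenvalue $\lambda$ is at least one. For $0<\theta<1/\lambda$, the matrix $R=I-\theta P'$ belongs to $\Psi(P)$.

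As $P_{K_j}$ is non-negative and irreducible, the Perron–Frobenius theorem shows that its proper principal submatrices have spectral radius less than $\lambda$. At $\theta=1/\lambda$, therefore, $R_{[j-1]}$ is positive definite and $R_{[j]}$ is singular. As $\theta\uparrow1/\lambda$, we obtain $C_{jj}\to0$, while $C_{ii}$ has a positive limit for $i<j$.

For $S\subseteq[j-1]$, let $\omega_S$ be the total weight of the walks from $j$ to $i$ whose interior vertices lie in $S$. The weight of a walk is the product of the corresponding entries of $\theta P'$. Expanding $R_S^{-1}=\sum_m(\theta P'_S)^m$ shows two facts about the standardized errors:

- the partial covariance of $\varepsilon_j$ and $\varepsilon_i$ given $\varepsilon_{<i}$ is $-\omega_{[i-1]}$;
- the coefficient of $\varepsilon_i$ in the regression of $\varepsilon_j$ on $\varepsilon_{<j}$ is $-\omega_{[j-1]}$.

These quantities equal $C_{ji}C_{ii}$ and $-C_{jj}(C^{-1})_{ji}$, respectively. Since $T=C^{-1}\operatorname{diag}(C)$,
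$$N_{ji}=-\frac{\omega_{[i-1]}}{C_{ii}C_{jj}},\qquad T_{ji}=\frac{\omega_{[j-1]}\,C_{ii}}{C_{jj}}.$$
Both sums over walks are non-decreasing in $\theta$. The first is positive if $j$ has a neighbour in $K_i$, and the second if $i\in K_j$. In these cases $|N_{ji}|\to\infty$ and $|T_{ji}|\to\infty$, respectively. ∎

### B.3 Proofs of Theorems 3.2 and 3.3

For $s\in\{-1,1\}^p$, write $D_s=\operatorname{diag}(s)$ and $R^s=D_sRD_s$. If $R\in\Psi(P)$, then $R^s\in\Psi(P)$, and its Cholesky factor is $D_sCD_s$. Hence
$$N_{jk}(R^s)=s_js_kN_{jk}(R),\qquad T_{ki}(R^s)=s_ks_iT_{ki}(R).\tag{6}$$

*Proof of Theorem 3.2.* By (2), $\beta_{ji}-\beta^\circ_{ji}=\sum_{k=i}^{j-1}w_kN_{jk}$ with weights $w_k$ that do not depend on $R$. The signs $s_js_k$, $i\le k<j$, can be chosen independently. By (6), both values $\pm\sum_k|w_k||N_{jk}(R)|$ of the bias are thus attained, for every $R\in\Psi(P)$.

If some $k$ has $w_k\neq0$ and $n_{jk}=\infty$, these values are unbounded. Otherwise, Proposition 3.1 bounds the absolute bias by $\sum_k|w_k|n_{jk}$, and $R=R^\dagger$ gives equality in both directions. The claim follows as the PIR is an interval. For the total effect, use the signs $s_ks_i$, $i<k\le j$, in the same way. ∎

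*Proof of Theorem 3.3.* Choose one endpoint of each $\operatorname{PIR}(\phi_l)$. By the preceding proof, $\phi_l$ attains its chosen endpoint at $(R^\dagger)^s$ whenever $s$ agrees with a certain sign pattern on $\{i_{l-1},\dots,i_l\}$. By (6), the negative of that pattern works as well.

Each of these index ranges meets the union of the earlier ones only in $i_{l-1}$. We can therefore choose the overall signs successively so that the patterns fit together. A single matrix $(R^\dagger)^s$ then attains all the chosen endpoints.

The product $x_1\cdots x_m$ is affine in each coordinate, so it attains its extremes over a box at corners. All corners are feasible, and the PIR is an interval. ∎

### B.4 Proof of Proposition 3.4

Let $\Delta$ be the block diagonal part of $L$. Define the block unit lower triangular matrices $N$ and $T=N^{-1}$ by (5). The biases of $a^T\beta_{ji}v$ and $a^T\tau_{ji}v$ are
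$$-\sum_{k=i}^{j-1}a^TL_{jj}N_{jk}(L^{-1})_{ki}v\qquad\text{and}\qquad\sum_{k=i+1}^{j}a^TL_{jk}T_{ki}L_{ii}^{-1}v.\tag{7}$$

The vector $Z=L^{-1}X$ has identity covariance matrix, and $L_{jj}^{-1}\varepsilon_j=Z_j+\sum_{k<j}N_{jk}Z_k$. In particular, $Z_{<l}$ and $\varepsilon_{<l}$ have the same span. For a unit vector $z$, the residual variance of $z^TL_{jj}^{-1}\varepsilon_j$ on $\varepsilon_{<l}$ is
$$v_l=1+\sum_{k=l}^{j-1}\|N_{jk}^Tz\|^2.$$
Its partial multiple correlation $r_l$ with $\varepsilon_l$ satisfies $r_l^2=1-v_{l+1}/v_l$ and $r_l\le c(j,l\mid[l-1])$. Since $v_j=1$,
$$\|N_{ji}^Tz\|=\frac{r_i}{\prod_{l=i}^{j-1}\sqrt{1-r_l^2}}.$$
With this formula in place of the first one in (3), Steps 1 and 3 of Appendix B.2 apply to operator norms. They give $\|N_{ji}\|\le n_{ji}$ and $\|T_{ji}\|\le t_{ji}$. By (7), the regions are contained in the stated intervals.

Conversely, take a $p\times p$ matrix $R\in\Psi(P)$ and unit vectors $u_1,\dots,u_p$. Define the blocks $N_{jk}=N_{jk}(R)u_ju_k^T$ for $k<j$, so that $T_{jk}=T_{jk}(R)u_ju_k^T$. The scalars $u_j^TL_{jj}^{-1}\varepsilon_j$ have correlation matrix $R$. The components of $L_{jj}^{-1}\varepsilon_j$ orthogonal to $u_j$ are uncorrelated with these scalars and with all other groups. The resulting model is thus admissible.

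Choose each $u_k$ parallel to the vector that it multiplies in (7). The bias then has the scalar form (2), with the norms of these vectors as weights. The proof of Theorem 3.2 shows that the entire interval is attained. ∎

## C Proof of Theorem 4.1

We reduce from the following NP-complete problem (Yannakakis, 1978). Given a graph $(V,E)$ of maximum degree at most three and an integer $1\le K\le|E|$, decide whether the size $\mu$ of a maximum cut is at least $K$.

All constants in the $O(\cdot)$ terms are absolute, and $c$ denotes a sufficiently small positive rational constant. In each construction, the row sums of $P$ are at most $4/5$. Every symmetric matrix with unit diagonal that satisfies the bounds therefore has its eigenvalues in $[1/5,9/5]$. The feasible set of correlation matrices is compact and convex, and the PIR is a compact interval. We show that it contains a negative number and that its upper end has the sign of $\mu-K+\frac12$.

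### C.1 Sign and Exclusion Restrictions

*Construction.* Introduce $q=|V|+|E|$ covariates indexed by $V\cup E$, followed by a treatment $p-1$ and an outcome $p$. Put $\eta=c/q$. The bound is $\eta$ for the following pairs and zero for all others:

- a vertex and an incident edge;
- a vertex and the treatment;
- an edge and the outcome.

Write the covariate block of $R$ as $I-\eta A$. Write the correlations of the covariate errors with $\varepsilon_{p-1}$ and $\varepsilon_p$ as $\eta x$ and $\eta y$. All entries of $A$, $x$ and $y$ lie in $[-1,1]$. The vector $x$ is supported on $V$, the vector $y$ is supported on $E$, and $\|A\|\le3$.

Let the covariates be uncorrelated with $(X_{p-1},X_p)$, and let this pair have covariance matrix
$$\begin{pmatrix}1&-\kappa\\-\kappa&1+\kappa^2\end{pmatrix}$$
for some $\kappa>0$. By (2), $\beta_{p,p-1}=-\kappa-N_{p,p-1}$.

As $y^Tx=0$, the partial covariance of the last two standardized errors given the others is
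$$-\eta^2y^T(I-\eta A)^{-1}x=-\eta^3y^TAx+O(q\eta^4).$$
Their partial variances are $1-O(q\eta^2)$. Using (3) and $q\eta=c$, we obtain
$$\beta_{p,p-1}=-\kappa+\eta^3\{y^TAx+O(c)\}.\tag{8}$$
For $x=y=0$, the effect equals $-\kappa<0$. We now orient every edge as $e=(u,v)$.

*Part (b).* Let the covariates have identity covariance matrix, and impose the signs $A_{eu}\ge0$ and $A_{ev}\le0$. For fixed $x$,
$$\max_{A,y}\,y^TAx=\sum_{(u,v)\in E}\max\{x_u^++x_v^-,\ x_u^-+x_v^+\},$$
where $x^+$ and $x^-$ denote the positive and negative parts. This function is convex in $x$, so it is maximized at a sign vector. There, an edge contributes $2$ if it is cut and $1$ otherwise. The maximum is thus $|E|+\mu$.

With $\kappa=\eta^3(|E|+K-\frac12)$, (8) shows that the upper end of the PIR is $\eta^3\{\mu-K+\frac12+O(c)\}$.

*Part (c).* Let $A^0$ be the symmetric matrix whose non-zero entries are given by $A^0_{eu}=1$ and $A^0_{ev}=-1$. Give the covariates the covariance matrix $I-\eta A^0$, and require all direct effects among them to be zero. By the bijection of Proposition 2.1, applied to the covariates alone, this restriction is equivalent to $A=A^0$. Now
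$$\max_{x,y}\,y^TA^0x=\max_x\sum_{(u,v)\in E}|x_u-x_v|=2\mu.$$
With $\kappa=\eta^3(2K-1)$, the upper end is $2\eta^3\{\mu-K+\frac12+O(c)\}$. This proves (b) and (c).

### C.2 The Indirect Effect

*Step 1: construction.* Between the treatment $1$ and the outcome $p$, place a set $M$ of $q=2|V|+|E|+1$ mediators. First comes a pair $u',u$, in this order, for each $u\in V$. Then comes one mediator for each $e\in E$, and finally a mediator labelled $*$.

Put $\eta=c/q$ and $\delta=c\eta/q^2$. The non-zero bounds are
$$\rho_{u'u}=\tfrac35,\qquad \rho_{eu}=\eta\ \ (u\in e),\qquad \rho_{1u}=\rho_{1u'}=\rho_{pu}=\rho_{pu'}=\delta.$$
Define $\Sigma=LL^T$ and parameterize $R$ by
$$L=\begin{pmatrix}1&0&0\\\delta h&I&0\\0&\delta b^T&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&-\delta x^T&0\\-\delta x&Q&-\delta y\\0&-\delta y^T&1\end{pmatrix}.$$
Here
$$b_{u'}=6,\quad h_{u'}=-6,\quad b_u=h_u=3,\quad b_e=h_e=0,\quad h_*=1,$$
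and $b_*=O(q)$ is chosen in Step 5.

The vectors $x$ and $y$ are supported on the pairs and have entries in $[-1,1]$. The possibly non-zero off-diagonal entries of $Q$ are $Q_{u'u}=-r_u$ with $|r_u|\le3/5$, and $Q_{eu}=-\eta W_{eu}$ with $|W_{eu}|\le1$ for $u\in e$.

*Step 2: the effect.* Since $\Delta=I$, (5) gives
$$\tau_{p1}=\delta b^TT_{M1}-N_{p1}-N_{pM}T_{M1},\qquad \beta_{p1}=-N_{p1}+\delta N_{pM}h-\delta^2b^Th.$$
Hence $\tau_{p1}-\beta_{p1}=\langle\delta b-N_{pM}^T,\ \delta h+T_{M1}\rangle$.

Let $\tilde H$ and $H$ be the Cholesky factors of $Q-\delta^2xx^T$ and $Q$. Factorizing $R$ blockwise yields
$$T_{M1}=\delta\tilde H^{-1}x,\qquad -N_{pM}^T=\frac{\delta\tilde H^{-1}y}{\sqrt{1-\delta^2\|\tilde H^{-1}y\|^2}}.$$

Both $Q$ and the Schur complement $Q-\delta^2xx^T$ have their eigenvalues in $[1/5,9/5]$. On the convex set of such matrices, the Cholesky factor and its inverse are Lipschitz in the Frobenius norm with an absolute constant. Indeed, differentiating $Q=HH^T$ shows that the lower triangular matrix $H^{-1}dH$ has symmetric part $\frac12H^{-1}(dQ)H^{-T}$. Therefore $\|\tilde H^{-1}-H^{-1}\|=O(q\delta^2)$, and
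$$\delta^{-2}(\tau_{p1}-\beta_{p1})=b^Th+b^TH^{-1}x+h^TH^{-1}y+y^TQ^{-1}x+O(q^3\delta^2).\tag{9}$$

*Step 3: expansion in $\eta$.* The pairs precede the other mediators, and their block $Q_0$ of $Q$ is block diagonal. Thus $(H^{-1}x)_{u'}=x_{u'}$, $(H^{-1}y)_{u'}=y_{u'}$ and
$$\xi_u:=(H^{-1}x)_u=\frac{x_u+r_ux_{u'}}{\sqrt{1-r_u^2}},\qquad \zeta_u:=(H^{-1}y)_u=\frac{y_u+r_uy_{u'}}{\sqrt{1-r_u^2}}.$$
Restricting $x$ and $y$ to the pairs, block inversion gives
$$y^TQ^{-1}x=y^T(Q_0-\eta^2W^TW)^{-1}x=y^TQ_0^{-1}x+\eta^2\langle WQ_0^{-1}y,WQ_0^{-1}x\rangle+O(q\eta^4).$$
Moreover, $y^TQ_0^{-1}x=\sum_u(x_{u'}y_{u'}+\xi_u\zeta_u)$ and $(Q_0^{-1}x)_u=\xi_u/\sqrt{1-r_u^2}$. Hence (9) becomes
$$\delta^{-2}(\tau_{p1}-\beta_{p1})=b^Th+\sum_{u\in V}F_u+\eta^2G+O(c^2\eta^2),\tag{10}$$
where
$$F_u=6(x_{u'}-y_{u'})+x_{u'}y_{u'}+3(\xi_u+\zeta_u)+\xi_u\zeta_u,$$
$$G=\sum_{e\in E}\Big(\sum_{u\in e}\frac{W_{eu}\xi_u}{\sqrt{1-r_u^2}}\Big)\Big(\sum_{u\in e}\frac{W_{eu}\zeta_u}{\sqrt{1-r_u^2}}\Big).$$

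*Step 4: maximization.* We maximize $\sum_uF_u+\eta^2G$. All partial derivatives of $G$ are $O(1)$, since the graph has maximum degree at most three. From $|\xi_u|,|\zeta_u|\le2$ and $|r_u|/\sqrt{1-r_u^2}\le3/4$, we get
$$\frac{\partial F_u}{\partial x_u}\ge1,\qquad \frac{\partial F_u}{\partial y_u}\ge1,\qquad \frac{\partial F_u}{\partial x_{u'}}\ge6-1-5\cdot\frac34=\frac54,\qquad \frac{\partial F_u}{\partial y_{u'}}\le-\frac54.$$
For small $c$, the maximum is thus attained at $x_u=y_u=x_{u'}=1$ and $y_{u'}=-1$. At these values, $\xi_u\zeta_u=1$ and
$$F_u=12+\frac{6}{\sqrt{1-r_u^2}}\le\frac{39}{2}-\frac52\Big(\frac35-|r_u|\Big).$$
The inequality holds by convexity in $|r_u|$, with equality at $|r_u|=3/5$. Moving $r_u$ to a nearest point of $\{-3/5,3/5\}$ therefore gains at least as much in $F_u$ as it can lose in $\eta^2G$.

We may thus assume that $r_u=\pm3/5$, so that $(\xi_u,\zeta_u)$ is $(2,\frac12)$ or $(\frac12,2)$. As these numbers are positive, $W_{eu}=1$ is optimal. The edge $\{u,v\}$ then contributes
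$$\frac{25}{16}(\xi_u+\xi_v)(\zeta_u+\zeta_v)=\begin{cases}25/4&\text{if }r_u=r_v,\\625/64&\text{if }r_u\neq r_v\end{cases}$$
to $G$. Consequently,
$$\max\Big(\sum_uF_u+\eta^2G\Big)=\frac{39}{2}|V|+\eta^2\Big(\frac{25}{4}|E|+\frac{225}{64}\mu\Big).$$

*Step 5: conclusion.* We have $b^Th=b_*-27|V|$. Choose
$$b_*=\frac{15}{2}|V|-\eta^2\Big\{\frac{25}{4}|E|+\frac{225}{64}\Big(K-\frac12\Big)\Big\}.$$
At $R=I$, the indirect effect is $\delta^2b^Th<0$. By (10), the upper end of its PIR is
$$\delta^2\eta^2\Big\{\frac{225}{64}\Big(\mu-K+\frac12\Big)+O(c^2)\Big\}.$$
For small $c$, this is positive if $\mu\ge K$ and negative otherwise. Its absolute value is at least $\delta^2\eta^2$, which is an inverse polynomial in $p$. All numbers in the construction are rational and of polynomial size. This proves (a). ∎
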